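# A Huygens principle for singularities and sharp interior regularity for the relativistic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension, singularities of entropy solutions of the relativistic heat equation lie on light rays issued from a wave front set of the initial datum. Consequently, solutions are smooth inside their support whenever the datum is supported on a compact convex set and is positive and $C^\alpha$ there, with $\alpha>1/3$. The exponent $1/3$ is sharp. We also prove a Li–Yau inequality, $BV$ regularization for all data, and eventual smoothness for measurable data on the line.

## 1. Introduction

We consider
$$
u_t=\operatorname{div}\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\quad\text{in }\mathbb R^N\times(0,\infty),\qquad 0\le u(\cdot,0)=u_0\in L^1\cap L^\infty. \tag{1}
$$
The viscosity and the speed of light have been scaled to $1$. Throughout, $u$ is the entropy solution of Andreu, Caselles and Mazón [1] (see also [8, Appendix]), and
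$$
M=\|u_0\|_1>0,\qquad P=\{(x,t):\operatorname{dist}(x,\operatorname{supp}u_0)<t\}.
$$

### Known results

The support expands with unit speed and can be bounded by a jump front [3]. The best results on interior regularity that I know are the following.

* **Carrillo, Caselles and Moll [8, Theorem 1.1].** Let $N=1$, and let $u_0$ be Lipschitz and bounded away from zero on $[a,b]$, and zero elsewhere. Then $u$ is smooth inside its support, and $u(t)\in BV(\mathbb R)\cap W^{1,1}(a-t,b+t)$ for almost every $t$. If $u_0\in W^{2,1}(a,b)$, then $u_t$ is a Radon measure. They extend the smoothness statement to positive, locally Lipschitz data.
* **Calvo, Campos, Caselles, Sánchez and Soler [7].** For $N=1$ and a class of data with finitely many singular points, $u$ becomes smooth inside its support after a finite time.
* **Andreu, Caselles and Mazón [2].** In any dimension, $u_t$ is a Radon measure under regularity assumptions on $u_0$. If in addition $u_0$ is log-concave on a convex support, then $u$ is smooth inside its support.
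* **Caselles [9].** A global bound on $\nabla\log u$ is preserved. Caillet and Santambrogio [6] show that global moduli of continuity of $\log u$ are preserved on bounded convex domains. Both results exclude vacuum regions.

### New results

Write $f\in c^{1/3}(E)$ if $|f(x)-f(y)|=o(|x-y|^{1/3})$ as $|x-y|\to0$, uniformly on compact subsets of $E$. This class contains $C^\alpha$ for every $\alpha>1/3$.

**Theorem 1 (interior smoothness).** Let $N\ge1$ and let $\Omega\subset\mathbb R^N$ be open and convex. Suppose that $u_0=e^{f-V}\mathbf 1_\Omega$, where $f\in c^{1/3}(\overline\Omega)$ and $V:\Omega\to\mathbb R$ is convex. Then $u$ is positive and $C^\infty$ in $P$, and $u(t)\in W^{1,1}(\Omega+B_t)$ for every $t>0$.

The setting of [8, Theorem 1.1] is $N=1$, $V=0$ and $f$ Lipschitz. The log-concave case is $f=0$. No regularity of $\partial\Omega$ is needed, and $u_0$ may tend to zero there.

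Theorem 1 follows from a result for arbitrary data. For $y\in\mathbb R^N$, let $\mathcal C(y)$ be the cone of vectors $\xi$ for which there are a neighbourhood $U$ of $y$ and a function $\mu(s)=o(s^{1/3})$ such that, for all small $s>0$,
$$
u_0(x+s\xi)\le e^{\mu(s)}u_0(x)\quad\text{for a.e. }x\in U. \tag{2}
$$
Define
$$
\operatorname{WF}(u_0)=\{(y,\omega)\in\mathbb R^N\times\mathbb S^{N-1}:\ \xi\cdot\omega\ge0\ \text{ for all }\xi\in\operatorname{int}\mathcal C(y)\}.
$$
For the indicator function of a $C^1$ domain, this is the set of boundary points paired with their outer normals.

**Theorem 2 (propagation of singularities).** Let $t_0>0$. If $x_0\ne y+t_0\omega$ for every $(y,\omega)\in\operatorname{WF}(u_0)$, then $u$ is $C^\infty$ near $(x_0,t_0)$.

If $u_0=0$ near $y$, or $\log u_0\in c^{1/3}$ near $y$, then $\mathcal C(y)=\mathbb R^N$ and no ray starts at $y$. This gives the following.

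**Corollary 3 (Huygens principle).** If one of these two conditions holds at each point of the sphere $|y-x_0|=t_0$, then $u$ is $C^\infty$ near $(x_0,t_0)$, however rough $u_0$ is elsewhere. In particular, every datum supported in $\overline B_R$ gives a solution that is smooth in $\{|x|<t-R\}$.

The class $c^{1/3}$ cannot be replaced by $C^{1/3}$.

**Theorem 4 (sharpness).** Let $N\ge1$ and $u_0=\exp(2\sqrt[3]{x_1})\mathbf 1_{B_4}$. There is $T>0$ such that, for each $t\in(0,T]$, $u(t)$ is not of class $c^{1/3}$ in any neighbourhood of the point $(-t,0,\dots,0)$.

The $BV$ and Radon measure statements of [2, 8] need no regularity of the datum.

**Theorem 5 (arbitrary data).** For every $u_0$ and all $0<s<t$,
$$
|Du(t)|(\mathbb R^N)\le\Big(1+\frac Nt\Big)M,\qquad |u_t|\big(\mathbb R^N\times(s,t)\big)\le2NM\log\frac ts .
$$
Moreover, $u$ is locally bounded away from zero in $P$ and vanishes a.e. outside $P$.

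Finally, eventual smoothness on the line does not require the singular set to be finite.

**Theorem 6 (eventual smoothness).** Let $N=1$ and $\operatorname{supp}u_0\subset[a,b]$. Suppose that, for some $\kappa,\ell>0$, the function $\min(u_0,\kappa)$ is positive and locally Lipschitz on $I_-=(a,a+\ell)$ and on $I_+=(b-\ell,b)$. Put $M_*=\min_\pm\int_{I_\pm}u_0$. Then $u$ is $C^\infty$ in $P\cap\{t>T^*\}$, where
$$
T^*=\max\big\{1,\ (eM/\kappa)^2,\ (eM(b-a)/M_*)^2\big\}.
$$

This applies, for example, to every bounded measurable datum with $u_0\ge\kappa$ on $[a,b]$. I do not prove an analogue of Theorem 6 for $N\ge2$.

### Method

The main new step is Proposition 8, a gradient estimate localized in both position and direction. The errors created by this localization are absorbed by adding a multiple of a Li–Yau quantity.

The other ingredients adapt known ideas: differential Harnack inequalities [5, 13], gradient estimates for evolving graphs [10], doubling of variables [4, 11], the passage from Lipschitz bounds to moduli of continuity by comparison [6], and, in Section 8, the mass coordinate of [8].

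## 2. Regular solutions

For $p\in\mathbb R^N$ put
$$
W=\sqrt{1+|p|^2},\qquad v=\frac pW,\qquad g=I-v\otimes v,\qquad a=\frac gW,\qquad H=W-\frac1W.
$$
Then $D_pW=v$, $D_pv=a$, $H=v\cdot p$ and $D_pH=(1+W^{-2})v$. Unless stated otherwise, these functions are evaluated at $p=\nabla w$. Repeated indices are summed. For $u=e^w$, equation (1) reads $u_t=\operatorname{div}(uv)$, or
$$
w_t=\operatorname{div}v+H=a^{ij}w_{ij}+H. \tag{3}
$$

We use the standard maximum principle in the following form.

**(MP)** Let $\mathcal P$ be a linear parabolic operator with bounded coefficients and no zeroth-order term. Let $F$ be smooth and bounded above on $\mathbb R^N\times[t_1,t_2]$, and let $K\ge0$. If $\mathcal PF\le K$ wherever $F>0$, then $F\le\sup F(\cdot,t_1)^++K(t-t_1)$.

Call $w_0\in C^\infty(\mathbb R^N)$ a *regular datum* if all its derivatives of order at least one are bounded and $e^{w_0}\in L^1$. Such a datum has a *regular solution*: a smooth global solution of (3) whose derivatives of order at least one are bounded on bounded time intervals.

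To construct it, modify $v(p)$ for $|p|>\|\nabla w_0\|_\infty+1$ so that the equation is uniformly parabolic, and apply the classical theory [12, Ch. V, §8] to $w-w_0$. By (MP) for directional derivatives, $|\nabla w|\le\|\nabla w_0\|_\infty$, so the modification has no effect. The maximum principle also gives $w\le\sup w_0$ and, for two regular solutions,
$$
\|w(t)-\tilde w(t)\|_\infty\le\|w_0-\tilde w_0\|_\infty. \tag{4}
$$

On bounded time intervals, $e^w$ and its derivatives are bounded by multiples of $e^{w_0}$. Thus $e^w$ conserves mass. It is also an entropy solution of (1), since the entropy inequalities hold with equality by the chain rule.

From [1] we use only that entropy solutions exist, belong to $C([0,\infty);L^1)$, and satisfy $\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1$.

Let $\rho_n$ be a standard mollifier supported in $B_{1/n}$, and set
$$
u_0^n=\rho_n*(u_0\mathbf 1_{B_n})+\tfrac1n e^{-\sqrt{1+|x|^2}} .
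$$
Then $w_0^n=\log u_0^n$ is a regular datum. Let $w^n$ be its regular solution and $u^n=e^{w^n}$. We have
$$
u^n\le\|u_0\|_\infty+1,\qquad \sup_t\|u^n(t)-u(t)\|_1\to0 .
$$

We shall prove smoothness through the following criterion.

**(R)** If $|\nabla w^n|\le C$ on an open set $Q\subset\mathbb R^N\times(0,\infty)$ for all large $n$, then $u\in C^\infty(Q)$.

Indeed, the components of $\nabla w^n$ then solve uniformly parabolic divergence-form equations with uniformly bounded coefficients in $Q$. The De Giorgi–Nash–Moser and Schauder estimates [12] bound all derivatives of $w^n$ of order at least one, locally and uniformly in $n$. Since $u^n$ is uniformly bounded, the same holds for all derivatives of $u^n$.

## 3. Identities and a Li–Yau inequality

Let $w$ be a regular solution. The linearized operator
$$
\mathcal Lf=f_t-\partial_i(a^{ij}f_j)-D_pH\cdot\nabla f
$$
annihilates $w_t$ and each $w_k=\partial_kw$. Put
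$$
S=a^{1/2}D^2w\,a^{1/2},\qquad h=\operatorname{tr}S=\operatorname{div}v,\qquad G=W-w_t=\frac1W-h .
$$
With the Hilbert–Schmidt norm, $|h|\le\sqrt N|S|$ and $|G|\le1+\sqrt N|S|$. Since $D_p^2W=a$, the chain rule gives
$$
\mathcal LW=\mathcal LG=-a^{ij}a^{kl}w_{ik}w_{jl}=-|S|^2. \tag{5}
$$

Next, $\partial_i(Wg^{ij})=\partial_jW-hw_j-v_iw_{ij}=-hw_j$. Hence, for any smooth $f$,
$$
W\partial_i(a^{ij}f_j)+2a^{ij}(\partial_iW)f_j=W^{-1}\partial_i(Wg^{ij}f_j)=g^{ij}f_{ij}-h\,v\cdot\nabla f .
$$
It follows that
$$
\mathcal L(Wf)=-|S|^2f+\mathcal Mf,\qquad \mathcal Mf:=W(f_t-v\cdot\nabla f)-G\,v\cdot\nabla f-g^{ij}f_{ij}. \tag{6}
$$

Write $\Gamma(f,\tilde f)=g^{ij}f_i\tilde f_j$ and $\Gamma(f)=\Gamma(f,f)\geq 0$. The chain rule for $\mathcal M$ is
$$
\mathcal M\,F(f^1,\dots,f^m)=F_\alpha\,\mathcal Mf^\alpha-F_{\alpha\beta}\,\Gamma(f^\alpha,f^\beta). \tag{7}
$$
We have $\mathcal Mt=W$ and $\mathcal Mx=-(W+G)v$. Applying (6) to $Wv_k=w_k$ gives the first of the identities
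$$
\mathcal Mv=|S|^2v,\qquad \mathcal M(x+tv)=(t|S|^2-G)\,v, \tag{8}
$$
and the second follows from it. The terms of size $W$ have cancelled in the second identity. Finally, since $0\le g\le I$,
$$
\Gamma(x_k)\le1,\qquad \sum_k\Gamma(v_k)=\operatorname{tr}(gS^2)\le|S|^2. \tag{9}
$$

**Lemma 7.** Every regular solution satisfies $G\le1+N/t$. Consequently, for $0<s<t$ and $|x-y|\le t-s$,
$$
e^{w(y,s)}\le\Big(\frac ts\Big)^N\exp\Big(\frac{|x-y|^2}{t-s}\Big)\,e^{w(x,t)}. \tag{10}
$$

*Proof.* Let $F=t(G-1)-N$. Where $F>0$ we have $-h\ge G-1>0$. So, by (5),
$$
\mathcal LF=G-1-t|S|^2\le(G-1)\Big(1-\frac{t(G-1)}N\Big)<0
$$
there. By (MP), $F\le0$.

For $|\gamma|\le1$ we have $W+\gamma\cdot p\ge\sqrt{1-|\gamma|^2}\ge1-|\gamma|^2$. Hence $w_t+\gamma\cdot\nabla w\ge-|\gamma|^2-N/t$. Integrating along the segment from $(y,s)$ to $(x,t)$ gives (10). ∎

**Proof of Theorem 5.** Lemma 7 says that
$$
u^n_t\ge\sqrt{(u^n)^2+|\nabla u^n|^2}-\Big(1+\frac Nt\Big)u^n\ge-\frac Nt\,u^n .
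$$
Since $\int u^n_t\,dx=0$, we obtain
$$
\int|\nabla u^n|\,dx\le\Big(1+\frac Nt\Big)\|u_0^n\|_1,\qquad \int|u_t^n|\,dx\le\frac{2N}t\|u_0^n\|_1 .
$$
The two estimates follow by lower semicontinuity.

The flux has modulus at most $u^n$, so $t\mapsto\int_{B(x,R-t)}u^n$ is nonincreasing. Hence $u=0$ a.e. outside $P$.

Let $(x_0,t_0)\in P$. Choose a small ball $B$ centred at a point of $\operatorname{supp}u_0$, and then a small $s>0$, such that $\int_Bu(s)>0$ and $\overline B\subset B(x_0,t_0-s)$. Integrating (10) over $y\in B$ bounds $u^n$ below near $(x_0,t_0)$ by a positive constant, for all large $n$. ∎

## 4. The gradient estimate along light rays

For a ball $B$, let $kB$ be the concentric ball with $k$ times its radius.

**Proposition 8.** Let $x_0\in\mathbb R^N$, $t_0>0$ and $\varepsilon>0$. Take finitely many open balls $B^j=B(y_j,r_j)$ and vectors $\xi_j$ such that
$$
\text{for each unit vector }\nu\text{ there is }j\text{ with }\ x_0+t_0\nu\in B^j\ \text{ and }\ \xi_j\cdot\nu>1. \tag{11}
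$$
There are an open cylinder $Q\ni(x_0,t_0)$ and a constant $C$, depending only on these data, with the following property. If $L\ge1$ and a regular solution satisfies
$$
\xi_j\cdot\nabla w_0+\varepsilon|\nabla w_0|\le L\quad\text{in }3B^j\text{ for every }j, \tag{12}
$$
then $|\nabla w|\le CL$ in $Q$.

*Proof.* All constants below are independent of $w$ and $L$. Put $\tau=\frac12\min\{t_0,\min_jr_j\}$.

*Step 1: short times.* Fix $j$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,2r_j]$ and $\zeta=0$ on $[3r_j,\infty)$. For $0\le t\le\tau$, the function $\eta=\zeta(|x-y_j|+t)^2$ is smooth and satisfies $\eta_t=-|\nabla\eta|$ and $|\nabla\eta|\le C\sqrt\eta$. Therefore
$$
\mathcal M\eta\le C\sqrt\eta\,|S|+C.
$$
Let $q=\xi_j\cdot v+\varepsilon$. Wherever $W\eta q>0$, formulas (6)–(9) give
$$
\mathcal L(W\eta q)=-\varepsilon\eta|S|^2+q\,\mathcal M\eta-2\Gamma(\eta,q)\le-\varepsilon\eta|S|^2+C\sqrt\eta\,|S|+C\le C .
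$$
Initially $W\eta q\le L+\varepsilon$. By (MP),
$$
\xi_j\cdot\nabla w(x,\tau)\le CL\qquad\text{if }|x-y_j|+\tau\le2r_j. \tag{13}
$$

*Step 2: transport in phase space.* By (11), the compact set $K=\{(x_0+t_0\nu,\nu):|\nu|=1\}$ lies in the open set
$$
O=\bigcup_jB^j\times\{z\in\mathbb R^N:\xi_j\cdot z>1\}.
$$
Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Put $\theta=\chi(x+tv,v)$. By (6)–(9), there is a constant $\Lambda>0$ such that
$$
\mathcal L(W\theta)\le\Lambda(1+|S|^2)\qquad\text{for }t\le2t_0 .
$$
By (5), therefore,
$$
\mathcal L(W\theta+\Lambda G)\le\Lambda .
$$

Suppose that $\theta(x,\tau)\ne0$. Then for some $j$ we have $|x-y_j|<r_j+\tau$ and $\xi_j\cdot v>1$. So $W\le\xi_j\cdot\nabla w\le CL$ at $(x,\tau)$, by (13). Also $G(\cdot,\tau)\le1+N/\tau$ by Lemma 7. Thus (MP) yields
$$
W\theta+\Lambda G\le C_1L\qquad\text{on }\mathbb R^N\times[\tau,2t_0]. \tag{14}
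$$

*Step 3: absorption.* Since $|v|\to1$ as $W\to\infty$, there are a number $W_0$ and an open cylinder $Q'\subset\mathbb R^N\times(\tau,2t_0)$ containing $(x_0,t_0)$ such that $\theta=1$ at all points of $Q'$ where $W\ge W_0$. Put $W_1=\max\{W_0,2C_1L\}$. From (14) and $-G\le h$ we obtain
$$
W\le2\Lambda h\le2\Lambda\sqrt N\,|S|\qquad\text{in }Q'\cap\{W\ge W_1\}. \tag{15}
$$

Now take $\eta\in C_c^\infty(Q')$ with $0\le\eta\le1$ and $\eta=1$ on a smaller cylinder $Q\ni(x_0,t_0)$. At a maximum point of $W\eta$, (6) gives
$$
0\le\mathcal L(W\eta)\le-\eta|S|^2+C(W+|S|).
$$
If $W<W_1$ at this point, then $W\eta\le CL$. Otherwise (15) gives first $\eta|S|\le C$ and then $W\eta\le C$. In both cases $W\le CL$ in $Q$. ∎

The bound is linear in $L$. Together with the next lemma, this lets us treat Hölder data.

**Lemma 9.** Let $D_1,\dots,D_m$ be open balls, let $d_1,\dots,d_m$ be vectors, and let $s_0>0$. There are $C,\lambda_0>0$, depending only on these, with the following property. Let $\mu$ be positive and nondecreasing, and let $f$ be a regular datum with
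$$
f(x+sd_i)-f(x)\le\mu(s)\qquad(x\in4D_i,\ 0<s\le s_0,\ 1\le i\le m).
$$
Then for each $\lambda\in(0,\lambda_0)$ there is a regular datum $\tilde f$ such that
$$
\|\tilde f-f\|_\infty\le C\mu(\lambda),\qquad d_i\cdot\nabla\tilde f\le C\mu(\lambda)/\lambda\ \text{ in }D_i\text{ for all }i.
$$

*Proof.* Decrease $s_0$ so that $s_0\le1$ and $s_0\sum|d_i|$ is less than every radius. Put $\lambda_0=s_0/m$, $\delta=\mu(\lambda)$ and $L=\delta/\lambda$. For $J\subset\{1,\dots,m\}$ define the Lipschitz function
$$
f_J(x)=\min_{s\in[0,s_0]^J}\Big\{f\Big(x-\sum_{i\in J}s_id_i\Big)+2L\sum_{i\in J}s_i\Big\},\qquad f_\emptyset=f .
$$

Let $x\in\bigcap_{i\in J}3D_i$. We can pass from $x-\sum s_id_i$ to $x$ in at most $m+\sum s_i/\lambda$ steps of the form $s'd_i$, with $s'\le\lambda$ and $i\in J$, staying in $\bigcap_{i\in J}4D_i$. Therefore
$$
f\Big(x-\sum s_id_i\Big)\ge f(x)-m\delta-L\sum s_i .
$$
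It follows that $f(x)-m\delta\le f_J(x)\le f(x)$, and that every minimizer has $\sum s_i\le m\lambda<s_0$. We may thus increase $s_i$ slightly to obtain a competitor at $x+s'd_i$. This shows that $d_i\cdot\nabla f_J\le2L$ a.e. in $\bigcap_{k\in J}3D_k$, for each $i\in J$.

Take $\phi_i\in C_c^\infty(3D_i)$ with $0\le\phi_i\le1$ and $\phi_i=1$ on $2D_i$. The functions
$$
\phi_J=\prod_{i\in J}\phi_i\prod_{i\notin J}(1-\phi_i)
$$
form a partition of unity. The function $\hat f=\sum_J\phi_Jf_J$ is Lipschitz and satisfies $|\hat f-f|\le m\delta$. Almost everywhere in $2D_i$,
$$
d_i\cdot\nabla\hat f=\sum_{J\ni i}\phi_J\,d_i\cdot\nabla f_J+\sum_J(f_J-f)\,d_i\cdot\nabla\phi_J\le2L+C\delta\le CL .
$$
A sufficiently fine mollification of $\hat f$ is the required $\tilde f$. ∎

## 5. From the exponent 1/3 to a Lipschitz bound

**Lemma 10.** Let $R>0$ and $\epsilon=R^{1/3}/10$. There is $r_0=r_0(N,R)\in(0,R)$ with the following property. Let $0<r\le r_0$ and $t_*\ge R$, and let $w$ be a regular solution such that
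$$
|w(x,t)-w(y,t)|\le\epsilon|x-y|^{1/3}
$$
whenever $x,y\in\overline B(x_*,2R)$, $|x-y|\le r$ and $t_*-R\le t\le t_*$. Then $|\nabla w(x_*,t_*)|\le2\epsilon r^{-2/3}$.

*Proof.* Put $\delta=\epsilon r^{1/3}$. As $r\to0$, we have $\delta\to0$ and $\delta/r\to\infty$. Let $\varphi(s)=2s-\frac34s^{4/3}$. On $(0,1]$ we have $1\le\varphi'\le2$ and $\varphi''=-\frac13s^{-2/3}$, and $\varphi(1)>1$. Consider
$$
Z=w(x,t)-w(y,t)-\delta\Big[\varphi\Big(\frac{|x-y|}r\Big)+\frac{|x-x_*|^2}{R^2}+\frac{t_*-t}R\Big]
$$
on the set where $|x-x_*|\le R$, $|x-y|\le r$ and $t_*-R\le t\le t_*$. It suffices to prove $Z\le0$, and then to take $x=x_*$, $t=t_*$ and $y\to x_*$.

Suppose that $Z$ has a positive maximum at $(x,y,t)$, and put $s=|x-y|/r$. Since $w(x,t)-w(y,t)\le\delta s^{1/3}$, we have
$$
0<s<1,\qquad t>t_*-R,\qquad |x-x_*|^2<R^2s^{1/3}.
$$
Choose an orthonormal basis $(\mathbf e_i)$ with $\mathbf e_1=(x-y)/|x-y|$. The first-order conditions give $\nabla w(y,t)=p$ and $\nabla w(x,t)=p+q$, where
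$$
p=\frac\delta r\varphi'(s)\mathbf e_1,\qquad q=\frac{2\delta(x-x_*)}{R^2},\qquad |q|\le\frac{2\delta}Rs^{1/6}.
$$
The condition $Z_t\ge0$ gives
$$
w_t(x,t)-w_t(y,t)\ge-\delta/R. \tag{16}
$$

Write $W=W(p)$. For small $r$ we have $W\le3\delta/r$. The matrix
$$
\sigma(p)=a(p)^{1/2}=W^{-1/2}\Big(I-\frac{p\otimes p}{W(W+1)}\Big)
$$
satisfies $|D\sigma|\le C_NW^{-3/2}$. Thus, for small $r$, the matrix $E=\sigma(p+q)-\sigma(p)$ satisfies
$$
|E|\le C_N|q|W^{-3/2}\le W^{-3/2}.
$$

Set $\alpha_i=\sigma(p+q)\mathbf e_i$ for all $i$. Set $\beta_1=-\sigma(p)\mathbf e_1$, and $\beta_i=\sigma(p)\mathbf e_i$ for $i\ge2$. Then $\sum\alpha_i\otimes\alpha_i=a(p+q)$ and $\sum\beta_i\otimes\beta_i=a(p)$. Moreover,
$$
\alpha_1-\beta_1=2W^{-3/2}\mathbf e_1+E\mathbf e_1,\qquad \alpha_i-\beta_i=E\mathbf e_i\quad(i\ge2).
$$
The second derivative of $Z$ in each direction $(\alpha_i,\beta_i)$ is nonpositive. Summing over $i$ gives
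$$
h(x,t)-h(y,t)\le\frac{\delta}{r^2W^3}\Big(\varphi''(s)+C_N|q|^2\frac{\varphi'(s)}s\Big)+\frac{2N\delta}{R^2\,W(p+q)} .
$$

For small $r$, the expression in parentheses is at most
$$
s^{-2/3}\Big(-\frac13+\frac{8C_N\delta^2}{R^2}\Big)\le-\frac16,
$$
and the last term is at most $\delta/R$. Also $|H(p+q)-H(p)|\le2|q|\le4\delta/R$. Since $r/\delta^3=1000/R$, equation (3) gives
$$
w_t(x,t)-w_t(y,t)\le-\frac{r}{162\,\delta^2}+\frac{5\delta}R=\Big(5-\frac{1000}{162}\Big)\frac\delta R<-\frac\delta R .
$$
This contradicts (16). ∎

## 6. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** Let $|\nu|=1$ and $y=x_0+t_0\nu$. By hypothesis, $(y,-\nu)\notin\operatorname{WF}(u_0)$. Since $\mathcal C(y)$ is a cone, there is $\xi\in\operatorname{int}\mathcal C(y)$ with $\xi\cdot\nu>1$. Choose a simplex with vertices in $\mathcal C(y)$ that contains $\xi$ in its interior. Then choose a ball $B$ centred at $y$ such that (2) holds on $13B$ for every vertex.

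By compactness of the sphere, finitely many such pairs $(B^j,\xi_j)$ satisfy (11). Fix $\varepsilon>0$ such that the $j$-th simplex contains $\overline B(\xi_j,\varepsilon)$ for every $j$.

We may use one range $0<s\le s_0$ and one nondecreasing function $\mu(s)=o(s^{1/3})$ for all vertices $d$. We may also assume that $\mu(s)\ge(1+|d|)s$. Inequality (2) is preserved by convolution and by sums, and $e^{-\sqrt{1+|x|^2}}$ satisfies it. So for all large $n$, and every vertex $d$ of the $j$-th simplex,
$$
w_0^n(x+sd)-w_0^n(x)\le\mu(s)\qquad(x\in12B^j,\ 0<s\le s_0).
$$

Apply Lemma 9 to $w_0^n$ and all the pairs $(3B^j,d)$. For each $\lambda<\lambda_0$ we obtain a regular datum $\tilde w_0$ with $\|\tilde w_0-w_0^n\|_\infty\le C\mu(\lambda)$. Taking convex combinations of the vertices shows that $\tilde w_0$ satisfies (12) with $L=C\mu(\lambda)/\lambda\ge1$.

Let $\tilde w$ be its regular solution. By (4) and Proposition 8,
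$$
|\tilde w-w^n|\le C\mu(\lambda),\qquad|\nabla\tilde w|\le C\mu(\lambda)/\lambda\quad\text{in }Q,
$$
where $Q$ and $C$ do not depend on $n$ or $\lambda$. Choosing $\lambda=|x-y|$ gives
$$
|w^n(x,t)-w^n(y,t)|\le C\mu(|x-y|)\qquad\text{for }(x,t),(y,t)\in Q,\ \ 0<|x-y|<\lambda_0 .
$$

Fix $R>0$ such that $\overline B(x_*,2R)\times[t_*-R,t_*]\subset Q$ for all $(x_*,t_*)$ near $(x_0,t_0)$. Since $\mu(s)=o(s^{1/3})$, Lemma 10 applies with an $r$ independent of $n$. Hence $\nabla w^n$ is uniformly bounded near $(x_0,t_0)$, and (R) completes the proof. ∎

**Proof of Theorem 1.** If $y\notin\partial\Omega$, then $\mathcal C(y)=\mathbb R^N$, because $V$ is locally Lipschitz in $\Omega$.

Let $y\in\partial\Omega$, $z\in\Omega$ and $\xi=y-z$. We check (2). For $x$ near $y$, the point $x-\xi$ lies in a fixed compact subset of $\Omega$. If $x+s\xi\notin\Omega$, then (2) is trivial. Otherwise
$$
x=\frac1{1+s}(x+s\xi)+\frac s{1+s}(x-\xi)\in\Omega .
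$$
A convex function is bounded below on bounded sets, so
$$
V(x)-V(x+s\xi)\le\frac s{1+s}\big(V(x-\xi)-V(x+s\xi)\big)\le Cs .
$$
Together with $f\in c^{1/3}(\overline\Omega)$, this proves (2).

Thus $\mathcal C(y)$ contains the open set $y-\Omega$. If $(y,\omega)\in\operatorname{WF}(u_0)$, then for every $z\in\Omega$,
$$
|y+t\omega-z|\ge(y-z)\cdot\omega+t\ge t .
$$
So no ray from $\operatorname{WF}(u_0)$ enters $P$, and Theorem 2 gives $u\in C^\infty(P)$. Positivity and the integrability of $\nabla u(t)$ follow from Theorem 5. ∎

## 7. Proof of Theorem 4

For large $n$ we have $w^n\le4$ everywhere and $w_0^n\ge-3$ on $\overline B_3$. Also $w^n_0\to2\sqrt[3]{x_1}$ uniformly on $\overline B_3$.

*A lower bound.* The function $\beta=\sqrt{9-|x|^2}-6-Nt$ is a strict subsolution of (3) in $B_3$, since $\operatorname{div}v(\nabla\beta)=-N/3$ and $H\ge0$. The minimum of $w^n-\beta$ on $\overline B_3\times[0,1]$ cannot occur on $|x|=3$, where the inward derivative of $\beta$ is $+\infty$. It therefore occurs at $t=0$. Hence
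$$
|w^n|\le N+6\qquad\text{on }\overline B_3\times[0,1]. \tag{17}
$$

*Barriers in a moving frame.* In the coordinates $z=x+(t,0,\dots,0)$, equation (3) becomes
$$
w_t=\mathcal E[w]:=a^{ij}w_{ij}+H-\partial_1w .
$$
Let $K=N+8$ and $D_\pm=\{|z|<1,\ \pm z_1>0\}$. For $1\le A\le2$ put
$$
b_\pm=A\sqrt[3]{z_1}\mp K|z|^2\qquad\text{on }D_\pm .
$$
Write $\nabla b_\pm=(p_1,p')$. As $z_1\to0$, we have $p_1=\frac A3|z_1|^{-2/3}+O(1)$ and $p'=O(1)$. The Hessian of $b_\pm$ is diagonal, and
$$
a^{11}\partial_{11}b_\pm=\frac{1+|p'|^2}{W^3}\,O(|z_1|^{-5/3})=O(|z_1|^{1/3}).
$$
The other second-order terms, and the term $H-p_1$, are $O(1/W)=O(|z_1|^{2/3})$. Away from $z_1=0$ all terms are bounded. Therefore
$$
|\mathcal E[b_\pm]|\le C_0|z_1|^{1/3}\quad\text{on }D_\pm,
$$
uniformly in $A\in[1,2]$.

Take $T=1/(C_0+1)$ and $A=2-t/T$. For $0\le t\le T$, the function $b_+$ is then a strict subsolution in $D_+$, and $b_-$ is a strict supersolution in $D_-$.

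*Comparison.* The minimum of $w^n-b_+$ on $\overline D_+\times[0,T]$ cannot occur on $\{z_1=0,\ |z|<1\}$, where $\partial_1b_+=+\infty$. So it occurs on $|z|=1$ or at $t=0$. In the first case it is nonnegative by (17). In the second it is at least $-o(1)$ as $n\to\infty$. The same argument applies to $b_--w^n$ on $\overline D_-\times[0,T]$.

Letting $n\to\infty$ gives, for each $t\le T$,
$$
\log u\ge b_+\ \text{ a.e. in }D_+,\qquad \log u\le b_-\ \text{ a.e. in }D_- .
$$
Suppose that $u(t)$ is continuous near $z=0$. Then the values of $\log u$ at $z=(\pm s,0,\dots,0)$ differ by at least $2s^{1/3}-2Ks^2$ for small $s>0$. By (17), $u$ is bounded away from zero there, so $u(t)$ is not $c^{1/3}$ near $z=0$. ∎

## 8. Proof of Theorem 6

Here $P=\{a-t<x<b+t\}$ at those times when any interior gaps of the support have closed, and in any case $P\subset\{a-t<x<b+t\}$. We prove smoothness in the latter set for $t>T^*$.

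Let $t\ge1$. Apply (10) between times $t$ and $2t$, and integrate in $x$ over $|x-y|\le\sqrt t$. This gives
$$
u^n(\cdot,t)\le e\,\|u_0^n\|_1/\sqrt t. \tag{18}
$$
Put $m(x,t)=\int_{-\infty}^xu$ and $m^n(x,t)=\int_{-\infty}^xu^n$. Then $m$ is continuous and $m^n\to m$ uniformly.

Fix $t_0>T^*$ and $x_0\in(a-t_0,b+t_0)$. If $b-t_0<x_0<a+t_0$, Corollary 3 applies. By symmetry, we may therefore assume that $a-t_0<x_0\le b-t_0$. Theorem 5 and (18) give
$$
0<m(x_0,t_0)\le(b-a)eM/\sqrt{t_0}<M_* .
$$

Choose $\kappa',\kappa''$ with $eM/\sqrt{t_0}<\kappa'<\kappa''<\kappa$. Take smooth functions $\zeta_1,\zeta_2$ with values in $[0,1]$ such that:

* $\zeta_1$ has compact support in $(0,M_*)$ and equals $1$ near $m(x_0,t_0)$;
* $\zeta_2=1$ on $(-\infty,\log\kappa']$ and $\zeta_2=0$ on $[\log\kappa'',\infty)$.

Set $\zeta=\zeta_1(m^n)\zeta_2(w^n)$, and let $W,v,h,G$ refer to $w^n$. For large $n$, we have $\zeta=1$ in a fixed neighbourhood of $(x_0,t_0)$. By (R), it suffices to bound $W\zeta^2$ on $\mathbb R\times[0,2t_0]$, uniformly in $n$. For large $n$, this function has compact support there.

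*The initial bound.* If $\zeta(x,0)\ne0$ and $n$ is large, then $x$ lies in a fixed compact subset of $I_-$ and $u_0^n(x)<\kappa''$. Let $k=\min(u_0,\kappa)$. Then
$$
u_0^n(x)\ge k(x)-C/n\ge c>0.
$$
It follows that $k<\kappa$ on $[x-1/n,x+1/n]$ for large $n$, so $u_0=k$ there. Hence $|\partial_xw_0^n(x)|\le C$, and $W\zeta^2\le C$ at $t=0$.

*The evolution.* We have $m^n_x=u^n$, $m^n_t=u^nv$ and $w^n_{xx}=W^3h$. Formula (6) gives
$$
\mathcal Mm^n=-u^nv\,(G+1/W),\qquad \mathcal Mw^n=-WGv^2 .
$$
Both $\Gamma(m^n)=(u^n/W)^2$ and $\Gamma(w^n)=v^2$ are bounded. So (6) and (7) imply
$$
\mathcal L(W\zeta^2)\le C\zeta W|h|+C .
$$

Consider a spatial maximum point of $W\zeta^2$ at which $W\zeta^2>2$. There $\zeta W_x=-2W\zeta_x$, where $W_x=vW^3h$ and $|\zeta_x|\le CW$. Since $|v|\ge1/2$ at this point, we obtain $\zeta W|h|\le C$. Thus $\mathcal L(W\zeta^2)\le C_2$ at every such point, with $C_2$ independent of $n$.

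It follows that $W\zeta^2-(C_2+1)t$ cannot attain a maximum larger than $2$ at a positive time. Together with the initial bound, this proves the required estimate. ∎
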